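# Optimal and near-optimal small value estimates for the multiplicative group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roy extended Gel'fond's transcendence criterion to integer polynomials that are small, with multiplicity, on a large subset of a rank $m$ subgroup of $\mathbb C^\times$. He suggested that his exponent could be lowered to the limit set by Dirichlet's box principle. We prove this for $m=1$, and for every $m$ when all generators but one are algebraic. In general we reach the limit up to an explicit error of second order. This improves Roy's theorem in every rank.

## 1. Introduction

Throughout, $\xi_1,\dots,\xi_m$ are multiplicatively independent non-zero complex numbers which generate a field of transcendence degree one over $\mathbb Q$. We write $\xi^u=\xi_1^{u_1}\cdots\xi_m^{u_m}$ and $P^{[j]}=P^{(j)}/j!$.

Fix real numbers $\beta,\sigma,\tau,\nu$ with
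$$\sigma\ge0,\qquad \tau\ge 0,\qquad \beta\ge 1+\sigma .$$
Call a non-zero $P\in\mathbb Z[T]$ *$n$-admissible* if it has degree at most $n$, its coefficients are at most $\exp(n^\beta)$ in absolute value, and
$$|P^{[j]}(\xi^u)|<\exp(-n^\nu)\qquad(u\in\mathbb Z^m\cap[0,n^\sigma]^m,\ \ 0\le j<n^\tau).$$
We ask when the following statement holds:

> $(\ast)$ For infinitely many $n$ there is no $n$-admissible polynomial.

Such estimates are motivated by Roy's reformulation of Schanuel's conjecture [R1].

### Previous results

For $\sigma=0$ and $\tau<1$, statement $(\ast)$ holds when $\nu>1+\beta-\tau$. This is Gel'fond's criterion if $\tau=0$, and is due to Laurent and Roy [LR] in general. For $\sigma>0$, the best general result I know of is the following.

**Theorem (Roy [R2, Theorem 1.1]).** *Let $c_1=5/11$, and let $c_m=(3m-1)/(m+5)$ for $m\ge2$. If $\frac{5m+1}{m+5}\sigma+\tau<1$ and $\nu>1+\beta-c_m\sigma-\tau$, then $(\ast)$ holds.*

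In the other direction, the box principle shows that $(\ast)$ fails if $m\sigma+\tau<1$ and $\nu<1+\beta-m\sigma-\tau$. Roy [R2, §1] raised the possibility that this is the true threshold. He obtained an optimal exponent for a different set of points, the progressions $r^i\xi$ with $r$ rational [R3, Theorem 1.1(2)]. The later papers [R4, NR] treat $\mathbb G_a\times\mathbb G_m$, at one point or at its rational translates.

### New results

**Theorem 1.** *Suppose that $m=1$, or more generally that $\xi_2,\dots,\xi_m$ are algebraic. If $m\sigma+\tau<1$ and*
$$\nu>1+\beta-m\sigma-\tau,$$
*then $(\ast)$ holds.*

By the box principle, this threshold is best possible.

**Theorem 2.** *Let $m\ge1$ and $m\sigma+\tau<1$, and put $\kappa=\min\{(m+1)\sigma,\ 1-m\sigma-\tau\}$. Then $(\ast)$ holds whenever*
$$\nu>1+\beta-m\sigma-\tau+\frac{(m-1)\,\sigma\kappa}{\beta-\tau+\kappa}.$$

The last term is at most $(m^2-1)\sigma^2/(\beta-\tau)$. It also tends to $0$ as $m\sigma+\tau\to1$. Since
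$$2\kappa\le 1+\sigma-\tau\le\beta-\tau, \tag{1}$$
it never exceeds $(m-1)\sigma/3$. Writing the condition as $\nu>1+\beta-c\sigma-\tau$, we get the following values of $c$.

| | $m=1$ | $m=2$ | $m=3$ | all $m$ |
|---|---|---|---|---|
| Roy | $5/11$ | $5/7$ | $1$ | $<3$ |
| Theorem 2, worst case | $1$ | $5/3$ | $7/3$ | $(2m+1)/3$ |
| Theorem 2, as $\sigma\to0$ or $\beta\to\infty$ | $1$ | $2$ | $3$ | $m$ |
| Limit from the box principle | $1$ | $2$ | $3$ | $m$ |

Applying Theorem 2 with $\sigma$ replaced by a number slightly below $(1-\tau)/m$ gives:

**Corollary 3.** *If $\tau<1\le m\sigma+\tau$ and $\nu>\beta$, then $(\ast)$ holds.*

Roy's threshold always exceeds $\beta$. So Theorem 2 and Corollary 3 strictly improve his theorem at every point of its range with $\sigma>0$. For general $\xi$ with $m\ge2$, I have not been able to remove the last term in Theorem 2.

### Method

As in [R2], we exploit the maps $T\mapsto T^p$, but we work with individual roots rather than greatest common divisors. Each point $\xi^u$ has roots of $P$ very close to it. Liouville's inequality shows that these roots satisfy almost all relations of small degree satisfied by the points. Chaining such relations, one prime at a time, shows that many of the roots lie in a group of bounded rank. A Galois orbit has few elements in such a group (Lemma 4), so some root has small degree and height. This contradicts Gel'fond's criterion.

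Theorem 2 also needs some additive combinatorics and a descent to smaller values of $n$, a device familiar from Philippon's criterion and [R4].

## 2. Notation and quoted results

We write $|u|$ for the maximum norm on $\mathbb Z^m$ and put $[B]^m=\mathbb Z^m\cap[1,B]^m$. The set of primes in $(Q/2,Q]$ is $\mathcal P(Q)$. The length $L(F)$ of a polynomial is the sum of the absolute values of its coefficients. "Rank" means torsion-free rank.

For $x\in\mathbb C^\times$ put $\delta(x)=\min\{|\omega|: e^\omega=x\}$. Then $\delta(xy^{\pm1})\le\delta(x)+\delta(y)$. The numbers $\delta(x)$ and $|x-1|$ agree within a factor $2$ when one of them is at most $1/2$.

Let $h$ be the absolute logarithmic Weil height on $\overline{\mathbb Q}\subset\mathbb C$. For a finite set $Z$ put $h(Z)=\sum_{x\in Z}h(x)$. We use the following standard facts [W, Chapter 3].

- We have $h(xy)\le h(x)+h(y)$ and $h(x^a)=|a|h(x)$.
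- If $F$ has integer coefficients, then $h(F(x_1,\dots,x_r))\le\log L(F)+\deg F\sum h(x_j)$.
- The heights of the roots of a non-zero $P\in\mathbb Z[T]$, counted with multiplicity, sum to at most $\log L(P)$.
- If $x$ has degree $d$, its minimal polynomial $R\in\mathbb Z[T]$ satisfies $\log L(R)\le d(h(x)+1)$.

**(L) Liouville's inequality.** If $(x_s)$ is a finite family of non-zero algebraic numbers which is Galois stable as a multiset, then
$$\sum_s\log^+(1/|x_s|)\le\sum_s h(x_s).$$

**(G) Gel'fond's criterion** (Brownawell, Waldschmidt; see [R2, Lemma 2.3]). Let $0<a\le b$ and $\epsilon>0$. For infinitely many $n$, no $F\in\mathbb Z[T_1,\dots,T_m]$ with $\deg F\le n^a$ and $\log L(F)\le n^b$ satisfies $0<|F(\xi)|\le\exp(-n^{a+b+\epsilon})$.

The next two results are used only for Theorem 2.

**(V) Varnavides' theorem** [V]. For each $c>0$ there is $c'=c'(c,m)>0$ such that, for large $B$, every subset of $[B]^m$ with at least $cB^m$ elements contains at least $c'B^{2m}$ triples with $i+i''=2i'$. (The general case reduces to $m=1$ by reading the coordinates as digits in base $2\lfloor B\rfloor$.)

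**(F) The Balog–Szemerédi–Gowers and Freiman theorems** ([TV, §2.5] combined with [GR]). For each $c>0$ there are $c',C>0$ with the following property. If a finite subset $A$ of an abelian group has at least $c|A|^3$ solutions of $x_1x_2=x_3x_4$, then at least $c'|A|$ elements of $A$ lie in a subgroup of rank at most $C$.

## 3. Four lemmas

Theorem 1 uses only Lemmas 4 and 5.

**Lemma 4.** *For each $\rho\ge0$ and $c>0$ there is $C$ with the following property. If $\gamma\neq0$ is algebraic of degree $d$, then the conjugates of $\gamma$ lying in a given subgroup of $\overline{\mathbb Q}^\times$ of rank at most $\rho$ fall into at most $Cd^{c}$ classes modulo roots of unity.*

*Proof.* The group $\overline{\mathbb Q}^\times$ modulo torsion is a $\mathbb Q$-vector space on which the Galois group acts linearly. So it suffices to prove the following. If $X$ is a finite orbit of a group $G$ acting linearly on a $\mathbb Q$-vector space, and $W$ is a subspace of dimension at most $\rho$, then $|X\cap W|\le C|X|^c$.

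Choose an integer $b_0\ge1$ with $b_0^c\ge2^\rho$, and put $C=3^{b_0^2}$. We argue by induction on $|X|$. The differences of elements of $X$ generate a $G$-stable free abelian group $\Lambda$, of rank $b$ say.

Suppose that $b<b_0$. An element of $G$ acting trivially on $\Lambda$ acts on the finite set $X$ as a translation, hence trivially. The image of $G$ in $\mathrm{GL}(\Lambda)$ is finite, so by Minkowski's lemma it embeds in $\mathrm{GL}_b(\mathbb F_3)$. Thus $|X|\le C$.

Suppose that $b\ge b_0$. Partition $X$ into classes modulo $2\Lambda$. Their differences span $\Lambda/2\Lambda\cong\mathbb F_2^b$, so there are at least $b+1$ classes. The group $G$ permutes them transitively. Hence each class is an orbit of its stabilizer and has fewer than $|X|/b_0$ elements. As $\Lambda\cap W$ has rank at most $\rho$, the set $X\cap W$ meets at most $2^\rho$ classes. By induction,
$$|X\cap W|\le2^\rho C(|X|/b_0)^c\le C|X|^c.\qquad\blacksquare$$

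Bounds of the next type are known (see [D]). We include a proof of the form we need.

**Lemma 5.** *Let $\gamma\ne0$ be algebraic of degree $d$. Let $\mu_\ell$, of order $\ell$, be the group generated by the roots of unity of the form $\gamma'/\gamma$ with $\gamma'$ conjugate to $\gamma$. Then $\phi(\ell)\le d$.*

*Proof.* Let $G_0$ be the stabilizer of $\gamma^\ell$ in $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, and let $f$ be its index. Identify $\gamma\mu_\ell$ with $\mathbb Z/\ell$, with $\gamma$ corresponding to $0$. Then $G_0$ acts by affine maps $x\mapsto\chi(g)x+c(g)$, where $\chi$ is the cyclotomic character. The $c(g)$ generate $\mathbb Z/\ell$.

Let $A$ be this group of affine maps, $A_1$ its subgroup of translations, and $A_0$ the stabilizer of $0$. Then
$$d=f\,\frac{|A|}{|A_0|}=f\,|\chi(G_0)|\,\frac{|A_1|}{|A_0|}\ge\phi(\ell)\frac{|A_1|}{|A_0|}.$$
If $x\mapsto sx$ lies in $A_0$, its commutator with $g$ is the translation by $(s-1)c(g)$. So $A_1$ contains the translation by $s-1$. Hence $|A_1|\ge|A_0|$. ∎

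The next lemma is a variant of [R2, Theorem 7.1] which needs only a positive proportion of the exponents.

**Lemma 6.** *Fix an integer $r\ge1$ and $c,C>0$. Let $S$ be a set of at most $Q^C$ non-zero algebraic numbers, none a root of unity. Let $Z$ be the set of $x$ such that $x^{p_1\cdots p_r}\in S$ for a proportion at least $c$ of the tuples $(p_1,\dots,p_r)\in\mathcal P(Q)^r$. Then, uniformly in $S$ as $Q\to\infty$,*
$$|Z|\le Q^{-r+o(1)}|S|,\qquad h(Z)\le Q^{-2r+o(1)}h(S).$$

*Proof.* Let $X\subset\mathbb C^\times$ be a finite non-empty set containing no root of unity. Call a pair $(x,x^p)\in X^2$ with $p$ prime an *edge*. We first show by induction that $X$ has at most $|X|\log_2|X|$ edges. The argument follows the usual proof of the edge-isoperimetric inequality for the cube.

We may assume that the graph is connected and that $|X|\ge2$. Fix $e^\lambda\in X$. Each $x\in X$ can be written
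$$x=\exp\big(q_x(\lambda+2\pi\sqrt{-1}\,b)\big),\qquad q_x\in\mathbb Q_{>0},\ b\in\mathbb Q .$$
The number $q_x$ is unique. The possible $b$ form a coset $C(x)$ of $q_x^{-1}\mathbb Z$, which determines $x$. The closure $C_p(x)$ of $C(x)$ in $\mathbb Q_p$ is a ball. Passing from $x$ to $x^p$ replaces $C_p(x)$ by the next larger ball, and leaves the balls at the other primes unchanged.

Fix an edge $(x_0,x_0^p)$. Put $X_1=\{x\in X: C_p(x)\subseteq C_p(x_0)\}$ and $X_2=X\setminus X_1$. Both sets are non-empty. An edge between them has the form $(x,x^p)$ with $C_p(x)=C_p(x_0)$. It is determined by either endpoint, because $C(x)=C(x^p)\cap C_p(x_0)$. So there are at most $\min(|X_1|,|X_2|)$ such edges. The claim now follows from
$$a\log_2a+b\log_2b+\min(a,b)\le(a+b)\log_2(a+b).$$

Now let $r=1$. Trivially $|Z|\le Q^2|S|$. The claim for $X=Z\cup S$ gives
$$c\,|\mathcal P(Q)|\,|Z|\ll(|Z|+|S|)\log Q,$$
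so $|Z|\ll|S|(\log Q)^2/Q$. Applying this bound to $S_y=\{s\in S:h(s)>yQ/2\}$ gives
$$\#\{x\in Z:h(x)>y\}\ll|S_y|(\log Q)^2/Q .$$
Integrating over $y>0$ gives the bound for $h(Z)$.

For $r>1$, let $S'$ be the set of $x$ with $x^p\in S$ for a proportion at least $c/2$ of the $p\in\mathcal P(Q)$. Every $x\in Z$ satisfies $x^{p_1\cdots p_{r-1}}\in S'$ for a proportion at least $c/2$ of the tuples. We conclude by the case $r=1$ and induction. ∎

**Lemma 7.** *Let $i,i'\in[B]^m$ with $\xi^i$ transcendental. There is $G\in\mathbb Z[X,X']$ with*
$$G(\xi^i,\xi^{i'})=0,\qquad\deg G\ll B,\qquad\log L(G)\ll B^2,$$
*such that $G(x,X')$ is a non-zero polynomial for every algebraic $x$. The constants depend only on $\xi$.*

*Proof.* Choose a transcendental $\vartheta\in\mathbb Q(\xi)$ and a basis of $\mathbb Q(\xi)$ over $\mathbb Q(\vartheta)$ containing $1$. Choose a non-zero $q\in\mathbb Z[\vartheta]$ such that multiplication by each $q\xi_j$ has its matrix over $\mathbb Z[\vartheta]$.

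For integers $0\le a,b<f$, the coordinates of $q^{2mf\lceil B\rceil}\xi^{ai+bi'}$ lie in $\mathbb Z[\vartheta]$ and have degree and logarithmic length $O(fB)$. So the relation $\sum c_{ab}\xi^{ai+bi'}=0$ amounts to $O(fB)$ linear equations in $f^2$ unknowns. Take $f=\lceil CB\rceil$ with $C$ a large constant. Siegel's lemma gives a non-zero integer solution with $\log\max|c_{ab}|\ll B^2$.

Let $G$ be an irreducible factor of $\sum c_{ab}X^aX'^b$ which vanishes at $(\xi^i,\xi^{i'})$. It satisfies the stated bounds by Gel'fond's inequality for factors. If $G(x,X')$ were identically zero, $G$ would be the minimal polynomial of $x$ up to sign, and $\xi^i$ would be algebraic. ∎

## 4. Set-up

We prove both theorems by contradiction. The case $\sigma=0$ is known, so let $\sigma>0$. Assume that an $n$-admissible polynomial $P_n$ exists for every large $n$.

Put $\theta=1$ for Theorem 1. For Theorem 2 put
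$$\theta=\frac{\beta-\tau}{\beta-\tau+\kappa},$$
so that $2/3\le\theta<1$ by (1). Let $g=\sigma+(m-1)\theta\sigma$. In both cases the hypothesis on $\nu$ says that
$$\nu=1+\beta-\tau-g+10\epsilon\qquad\text{for some }\epsilon>0 .$$
Define
$$N=n^\sigma,\quad t=n^\tau,\quad Y=n^\beta,\quad U=n^\nu,\quad B=N^\theta,\quad M=N/B,$$
$$D=\frac{n}{tB^{m-1}},\qquad H=\frac{Y}{tMB^m}.$$
Then
$$\begin{gathered}n^g=MB^m\le N^m\le n/t,\qquad nN\le Y,\qquad N\le D\le H,\\ U=n^{10\epsilon}nH\ge n^{10\epsilon}Y.\end{gathered}\tag{2}$$

From now on, $n$ tends to infinity through the integers given by (G) for $n^a=n^\epsilon D$ and $n^b=n^\epsilon H$. The objects constructed below depend on $n$. The symbols $O$, $o$, $\ll$ depend only on the fixed data. We write $A\lesssim A'$ for $A\le n^{o(1)}A'$.

Let $0<x\le n^\epsilon$. Suppose that $F\in\mathbb Z[T_1,\dots,T_m]$ satisfies $\deg F\le xD$, $\log L(F)\le xH$ and $F(\xi)\ne0$. Applying (G) to $F^{\lfloor n^\epsilon/x\rfloor}$ gives
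$$\log|F(\xi)|\ge-2n^{2\epsilon}xDH.\tag{3}$$
In particular, take $F=T^{w^+}-T^{w^-}$ and $x=m|w|/D$, where $w^\pm$ are the positive and negative parts of $w\in\mathbb Z^m$. This gives
$$\log\delta(\xi^w)\ge-n^{3\epsilon}H|w|\qquad(0<|w|\le n^{\epsilon/2}D).\tag{4}$$

## 5. Families of approximations

For a real number $k\in[t/4,n]$ put
$$V=V(k)=\frac{U}{n^\epsilon k}=n^{9\epsilon}\,\frac{nH}{k}\ \ge\ n^{9\epsilon}N .$$
Given algebraic numbers $\gamma_i$ for $i\in I$, let $Z(I)$ be the set of all their conjugates. A *block* of $I$ is a maximal subset on which the $\gamma_i$ are conjugate to each other.

A *family* consists of a number $k\in[t/4,n]$, a set $I\subseteq[B]^m$ with $|I|\gtrsim B^m$, and non-zero algebraic numbers $(\gamma_i)_{i\in I}$, such that each $\xi^i$ with $i\in I$ is transcendental and
$$\delta(\gamma_i\xi^{-i})\le e^{-V},\qquad|Z(I)|\lesssim\frac nk,\qquad h(Z(I))\lesssim\frac{Y}{kM}.\tag{5}$$

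**Proposition 8.** *(a) In a family, the $\gamma_i$ are distinct for large $n$.*

*(b) There is no family in which the $\gamma_i$ generate a group of rank $O(1)$.*

*Proof.* (a) If $\gamma_i=\gamma_{i'}$ with $i\ne i'$, then $\delta(\xi^{i-i'})\le2e^{-V}$. So (4) gives $|i-i'|\ge\Delta:=n^{5\epsilon}n/k$. If this happens at all, then $1\le\Delta\le B$, and every fibre of $i\mapsto\gamma_i$ has $\ll(B/\Delta)^m\le B^m/\Delta$ elements. Hence
$$|I|\ll|Z(I)|B^m/\Delta\lesssim n^{-5\epsilon}B^m,$$
a contradiction.

(b) Put $x=t/k\le4$. Since $tD\le n$, we have
$$V\ge n^{9\epsilon}xDH.\tag{6}$$
By (5), the quantities $(k/n)|Z(\mathcal K)|+(kM/Y)h(Z(\mathcal K))$ have sum $\lesssim1$ over the blocks $\mathcal K$. So for some block this quantity is $\lesssim|\mathcal K|/B^m$. Put $K=|\mathcal K|$, and let $d$ and $h_0$ be the common degree and height of the $\gamma_i$ with $i\in\mathcal K$. Then $K\le d\lesssim n$ by (a) and (5), and
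$$Bd/K\lesssim xD,\qquad dh_0/K\lesssim xH.\tag{7}$$
By Lemma 4, these $\gamma_i$ fall into $n^{o(1)}$ classes modulo roots of unity. Let $\mathcal K_1\subseteq\mathcal K$ index a largest class, and put $K_1=|\mathcal K_1|$. Then $K_1\gtrsim K$.

*Case $K_1=1$.* Then $K\lesssim1$. Take $i\in\mathcal K$, let $R$ be the minimal polynomial of $\gamma_i$, and put $F=R(T_1^{i_1}\cdots T_m^{i_m})$. By (7), $\deg F\lesssim xD$ and $\log L(F)\lesssim xH$. Also $F(\xi)\ne0$, because $\xi^i$ is transcendental. So (3) gives $-\log|F(\xi)|\lesssim n^{2\epsilon}xDH$. On the other hand,
$$|F(\xi)|=|R(\xi^i)-R(\gamma_i)|\le L(R)e^{O(Bd)}e^{-V}\le e^{-V/2}.$$
This contradicts (6).

*Case $K_1\ge2$.* By Lemma 5, the $\gamma_i$ with $i\in\mathcal K_1$ lie in one coset $\gamma\mu_\ell$ with $\ell\lesssim d$. Put $f=\lceil\ell/(K_1-1)\rceil$, so that $f\lesssim d/K$.

Since $\mathbb Z^m$ can be totally ordered, the $f$-fold sumset of $\mathcal K_1$ has at least $f(K_1-1)+1>\ell$ elements. All the corresponding products of $f$ numbers $\gamma_i$ lie in $\gamma^f\mu_\ell$. So two different sums give the same product. Their difference $w$ satisfies
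$$0<|w|\le fB\lesssim xD,\qquad\delta(\xi^w)\le2fe^{-V}.$$
Now (4) gives $V\lesssim n^{3\epsilon}xDH$, which again contradicts (6). ∎

## 6. The roots of $P_n$

Write $P=P_n$. List its non-zero roots with multiplicity as $\alpha_1,\alpha_2,\dots$, so that $\sum_lh(\alpha_l)\le2Y$. Put $U_1=U/(10\log n)$.

**Lemma 9.** *For each $u\in[N]^m$ there is a set $J_u$ of indices, of size $k_u\in[t/4,n]$, such that*
$$\delta(\alpha_l\xi^{-u})\le\exp(-U_1/k_u)\qquad(l\in J_u).$$
*Moreover, for every index $l$,*
$$\sum_{u:\ l\in J_u}\frac1{k_u}\lesssim\frac1t.\tag{8}$$

*Proof.* Let $z=\xi^u$. Then $|\log|z||\ll N$, so $|P^{[j]}(z)|\le e^{O(Y)}$ for all $j$. By Taylor's formula and admissibility, $|P|\le e^{-U+O(Y)}\le e^{-U/2}$ on the circle of centre $z$ and radius $e^{-U/t}$.

Let $v_1\ge v_2\ge\cdots$ be the numbers $\log^+(1/|\alpha-z|)\in[0,\infty]$, where $\alpha$ runs over the roots of $P$ with multiplicity. The leading coefficient of $P$ is a non-zero integer, so Jensen's formula gives
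$$\sum_k\min(U/t,v_k)\ge U/2 .$$
The terms with $k<t/4$ contribute at most $U/4$. Hence $kv_k\ge U/(4+4\log n)$ for some $k\ge t/4$. Let $k_u$ be this $k$. Since $U/k_u\ge n^{10\epsilon}N$, the $k_u$ roots nearest to $z$ are non-zero and satisfy the stated inequality.

To prove (8), fix $l$ and $k\in[t/4,n]$. Consider the $u$ with $l\in J_u$ and $k\le k_u<2k$. Two distinct such points satisfy $\delta(\xi^{u-u'})\le2e^{-U_1/(2k)}$, so $|u-u'|\ge n/k$ by (4) and (2). Their number is therefore at most
$$(1+Nk/n)^m\ll1+N^mk/n\le1+k/t .$$
They contribute $O(1/t)$ to (8), and there are $O(\log n)$ dyadic ranges. ∎

For each $u\in[N]^m$ independently, choose $l\in J_u$ uniformly at random, and write
$$\alpha_l=\xi^ue^{\omega_u},\qquad|\omega_u|\le\exp(-U_1/k_u).$$

**Lemma 10.** *Let $Q\le N$, and let $p,q$ be positive integers at most $Q$. Let $y\in\mathbb Z^m$ be such that $\xi^y$ is algebraic, of degree $O(1)$ and height $O(QN)$. Then the expected number of pairs $(u,u')$ of distinct points of $[N]^m$ with*
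$$qu-pu'=y\qquad\text{and}\qquad q\omega_u\ne p\omega_{u'}$$
*is $\lesssim Qn^{g-10\epsilon}$.*

*Proof.* Put $x_{ll'}=\alpha_l^q\alpha_{l'}^{-p}\xi^{-y}-1$. Let $\lambda_{ll'}=\log^+(1/|x_{ll'}|)$ if $x_{ll'}\ne0$, and $\lambda_{ll'}=0$ otherwise. Apply (L) to the non-zero numbers of this form, letting $\xi^y$ run through its conjugates. This gives
$$\sum_{l,l'}\lambda_{ll'}\ll QnY+n^2QN\ll QnY.$$

Let $u\neq u'$ with $qu-pu'=y$, and let $l,l'$ be the chosen indices. Then $x_{ll'}=\exp(q\omega_u-p\omega_{u'})-1$. If $q\omega_u\ne p\omega_{u'}$, this number is non-zero and $\lambda_{ll'}\ge U_1/(2\max(k_u,k_{u'}))$. So the probability that $q\omega_u\ne p\omega_{u'}$ is at most
$$\sum_{l\in J_u,\ l'\in J_{u'}}\frac{2\lambda_{ll'}\max(k_u,k_{u'})}{U_1k_uk_{u'}}\le\frac2{U_1}\sum_{l\in J_u,\ l'\in J_{u'}}\lambda_{ll'}\Big(\frac1{k_u}+\frac1{k_{u'}}\Big).$$
Each of $u,u'$ determines the other. Summing over the pairs and using (8) gives a total $\lesssim QnY/(tU)=Qn^{g-10\epsilon}$. ∎

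Let $\mathcal S$ be the set of numbers $(t/4)n^{j\epsilon/2}$, for integers $j\ge0$, which do not exceed $n$. It has $O(1)$ elements. Below, $u_1$ is the first coordinate of $u$.

**Lemma 11.** *Let $u,u'$ be independent, identically distributed random points of $[N]^m$, independent of the choices of roots. Suppose that, with probability at least $3/4$, we have $u\ne u'$ and $\omega_u/u_1=\omega_{u'}/u'_1$. Then there are $\omega\in\mathbb C$ and $k\in\mathcal S$ such that, with probability $\gg1$ over $u$,*
$$\xi^ue^{u_1\omega}\text{ is a root of }P\text{ of multiplicity at least }k/2,\quad\text{and}\quad|u_1\omega|\le e^{-V(k)}.\tag{9}$$

*Proof.* For fixed $u$, let $\pi_u(\omega)$ be the probability that $\omega_u=u_1\omega$. Let $\pi(\omega)$ be its mean over $u$. Choices at distinct points are independent, so $\sum_\omega\pi(\omega)^2\ge3/4$. As $\sum_\omega\pi(\omega)=1$, some $\omega$ has $\pi(\omega)\ge3/4$.

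Then $\pi_u(\omega)\ge1/2$ with probability at least $1/2$. For such $u$, the number $\xi^ue^{u_1\omega}$ is a root of multiplicity at least $k_u/2$, and $|u_1\omega|\le\exp(-U_1/k_u)$. By the pigeonhole principle there is $k\in\mathcal S$ such that, with probability $\gg1$, we also have $k\le k_u<kn^{\epsilon/2}$. This gives (9). ∎

**Random chains.** Fix a positive integer $r$ with $(m+1)\sigma/r\le\epsilon$. Let $Q\le N^{1/r}$ be a fixed positive power of $n$, to be specified in each proof. Then $Q^{m+1}\le n^\epsilon$. Choose $p_1,\dots,p_r,q_1,\dots,q_r$ independently and uniformly in $\mathcal P(Q)$, and put
$$a_j=q_1\cdots q_j\,p_{j+1}\cdots p_r\qquad(0\le j\le r).$$
Then $q_ja_{j-1}=p_ja_j$, and $a_0,a_r$ are independent with the same distribution. With probability $1-o(1)$, the $2r$ primes are distinct.

## 7. Proof of Theorem 1

Here $B=N$, $M=1$ and $n^g=N^m$. Take $Q=N^{1/r}$. For $0\le j\le r$, let $u^{(j)}\in[N]^m$ have first coordinate $a_j$. Choose all the other coordinates independently and uniformly.

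Fix $j\ge1$ and condition on values $p_j\ne q_j$. The vector $y=q_ju^{(j-1)}-p_ju^{(j)}$ has first coordinate $0$. So it takes $O((QN)^{m-1})$ values, and Lemma 10 applies to each of them. The pair $(u^{(j-1)},u^{(j)})$ takes any given value with probability $\lesssim QN^{1-2m}$. Hence the probability that $\omega_{u^{(j-1)}}/a_{j-1}\ne\omega_{u^{(j)}}/a_j$ is
$$\lesssim(QN)^{m-1}\cdot QN^mn^{-10\epsilon}\cdot QN^{1-2m}=Q^{m+1}n^{-10\epsilon}\le n^{-9\epsilon}.$$

Summing over $j$, we see that Lemma 11 applies to $u^{(0)}$ and $u^{(r)}$. Let $I$ be the set of $u\in[N]^m$ satisfying (9), and put $\gamma_u=\xi^ue^{u_1\omega}$. Each value of $u^{(0)}$ has probability $\lesssim N^{-m}$, so $|I|\gtrsim N^m$. Each $\xi^u$ is transcendental, since $\xi_1$ is transcendental and $u_1\ge1$. All elements of $Z(I)$ are roots of $P$ of multiplicity at least $k/2$, so
$$|Z(I)|\le2n/k,\qquad h(Z(I))\le4Y/k.$$

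Thus we have a family. It lies in the group generated by $\xi_1e^\omega,\xi_2,\dots,\xi_m$, which has rank at most $m$. This contradicts Proposition 8(b). ∎

## 8. Proof of Theorem 2

Now $2/3\le\theta<1$, so both $B$ and $M$ are positive powers of $n$.

### Step 1. One approximation for each ray

Take $Q=M^{1/r}$. Choose $i\in[B]^m$ uniformly and put $u^{(j)}=a_ji$. Fix $j\ge1$ and condition on values $p_j\ne q_j$. Then $q_ju^{(j-1)}-p_ju^{(j)}=0$.

A positive integer at most $N$ has $O(1)$ prime factors in $\mathcal P(Q)$. So the pair $(u^{(j-1)},u^{(j)})$ takes any given value with probability $\lesssim Q^{1-r}B^{-m}=Qn^{-g}$. By Lemma 10 with $y=0$, the probability that $\omega_{u^{(j-1)}}/a_{j-1}\ne\omega_{u^{(j)}}/a_j$ is $\lesssim Q^2n^{-10\epsilon}\le n^{-9\epsilon}$.

Hence, for all but $o(B^m)$ values of $i$, Lemma 11 applies to $a_0i$ and $a_ri$. It gives $\omega$ and $k$ depending on $i$, and we put $\gamma_i=\xi^ie^{i_1\omega}$.

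The $i$ with $\xi^i$ algebraic lie in a proper subspace, and we discard them. Keeping only the most frequent value of $k$, we obtain a set $I$ with $|I|\gg B^m$ such that, for each $i\in I$:

- $\delta(\gamma_i\xi^{-i})\le e^{-V}$;
- $\gamma_i^{p_1\cdots p_r}$ is a root of $P$ of multiplicity at least $k/2$, for a proportion $\gg1$ of the tuples in $\mathcal P(Q)^r$.

The second property passes to the conjugates of $\gamma_i$.

Suppose that $\gamma_i$ is a root of unity. Its order is $n^{O(1)}$, so it has $O(1)$ prime factors in $\mathcal P(Q)$. One of the above products $p_1\cdots p_r$ is therefore prime to the order. By conjugation, $\gamma_i$ is itself a root of $P$ of multiplicity at least $k/2$. If this happened for half of the $i\in I$, those indices would form a family of rank $0$, contrary to Proposition 8(b).

So we may discard these indices. Apply Lemma 6 to the set of non-zero roots of $P$ of multiplicity at least $k/2$ which are not roots of unity. It gives
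$$|Z(I)|\lesssim\frac n{kM},\qquad h(Z(I))\lesssim\frac Y{kM^2}.\tag{10}$$
In particular we have a family, and the $\gamma_i$ are distinct.

### Step 2. Descent

For $\theta\le s\le1$ put $M_s=N^s/B$. Let $(A_s)$ be the statement that there is $I_s\subseteq I$ with
$$|I_s|\gg B^m,\qquad|Z(I_s)|\lesssim\frac{(n/t)^s}{M_s},\qquad h(Z(I_s))\lesssim\frac{(Y/t)^s}{M_s^2}.$$
By (10), $(A_1)$ holds. We show that $(A_{s'})$ implies $(A_s)$ for fixed $\theta\le s<s'\le\min(1,s+\epsilon/\beta)$. After $O(1)$ steps this gives $(A_\theta)$.

For a finite set $X$ of algebraic numbers put
$$\Omega(X)=Y^s|X|+n^sM_s\,h(X).$$
Note that $nY/t=n^{-10\epsilon}NB^{m-1}U$. From $(A_{s'})$ and $s\ge2/3$ we get
$$\Omega(Z(I_{s'}))\lesssim n^\epsilon\frac{(nY/t)^s}{M_s}=n^{\epsilon-10s\epsilon}B^{1+s(m-1)}U^s\le n^{-5\epsilon}B^mU^s.$$
From (10), using $(Y/t)^s\le Y/t$ and $(n/t)^s\le n/t$, we also get
$$\Omega(Z(I_{s'}))\lesssim\frac{Y^sn+n^sY}{kM}\le\frac{2t^snY}{tkM}=2n^{-9\epsilon}B^mt^sV.$$
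So $\Omega(Z(I_{s'}))\le n^{-4\epsilon}B^mW$, where $W=\min(U^s,t^sV)$.

Let $I_s$ be the union of the blocks $\mathcal K$ of $I_{s'}$ which satisfy
$$\Omega(Z(\mathcal K))\le n^{-\epsilon}|\mathcal K|W.\tag{11}$$
The other blocks contain at most $n^{-3\epsilon}B^m$ indices in total, so $|I_s|\gg B^m$. Since $|\mathcal K|\le|Z(\mathcal K)|$, inequality (11) also gives $Y^s\le n^{-\epsilon}W$.

Let $P_*=P_{\lceil n^s\rceil}$. Fix a block $\mathcal K$ satisfying (11), and integers $1\le a\le M_s$ and $0\le j<t^s/2$. For $i\in\mathcal K$ we have $ai\in[N^s]^m$ and $|\gamma_i^a-\xi^{ai}|\le e^{-V/2}$. Expand $P_*^{[j]}$ at $\xi^{ai}$, and use admissibility for the terms of order at most $t^s/2$. This gives
$$|P_*^{[j]}(\gamma_i^a)|\le e^{O(Y^s)}\big(e^{-U^s}+e^{-t^sV/4}\big)\le e^{-W/5}\qquad(i\in\mathcal K).$$
The numbers $P_*^{[j]}(\gamma^a)$ with $\gamma\in Z(\mathcal K)$ are conjugate, and their heights sum to $O(\Omega(Z(\mathcal K)))$. If they were non-zero, (L) would give $|\mathcal K|W\ll\Omega(Z(\mathcal K))$, contrary to (11).

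Hence $\gamma^a$ is a root of $P_*$ of multiplicity at least $t^s/2$, for every $\gamma\in Z(I_s)$ and $1\le a\le M_s$. There are $O((n/t)^s)$ roots of that multiplicity, and their total height is $O((Y/t)^s)$. If $s=\theta$, taking $a=1$ gives $(A_s)$. If $s>\theta$, Lemma 6 with $r=1$ and $Q=M_s$ gives $(A_s)$.

### Step 3. Relations between different rays

Put $Z=Z(I_\theta)$, $D_0=(n/t)^\theta$ and $H_0=(Y/t)^\theta$. Then
$$B^m\ll|Z|\lesssim D_0,\qquad h(Z)\lesssim H_0,\qquad BD_0\le H_0.$$
The definition of $\theta$ says that $Y/t=n^{\theta\kappa}H_0$. By (10) we have $n/k\gtrsim M|Z|$. Therefore
$$V\gtrsim n^{9\epsilon}HM|Z|=n^{9\epsilon}\,n^{\theta\kappa}B^{-m}H_0|Z|.\tag{12}$$

Call $(i,i',i'')\in I_\theta^3$ a *progression* if $i+i''=2i'$. Every progression satisfies
$$|\gamma_i\gamma_{i''}\gamma_{i'}^{-2}-1|\le8e^{-V}.\tag{13}$$

**Claim.** *All but $o(B^{2m})$ progressions satisfy $\gamma_i\gamma_{i''}=\gamma_{i'}^2$.*

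*Case $\kappa=1-m\sigma-\tau$.* Here $n^{\theta\kappa}=D_0B^{-m}$. Apply (L) to the non-zero numbers $xx''x'^{-2}-1$ with $(x,x',x'')\in Z^3$. Their heights have sum
$$\ll|Z|^2(h(Z)+|Z|)\lesssim|Z|D_0H_0 .$$
Distinct progressions give distinct triples in $Z^3$. So by (12) and (13), the number of exceptional progressions is $\lesssim|Z|D_0H_0/V\lesssim n^{-9\epsilon}B^{2m}$.

*Case $\kappa=(m+1)\sigma$.* Here $n^{\theta\kappa}=B^{m+1}$, so (12) gives
$$V\gtrsim n^{9\epsilon}B|Z|H_0\gg n^{9\epsilon}B^2H_0.\tag{14}$$
Let $i,i'\in I_\theta$ and take $G$ from Lemma 7. Then $|G(\gamma_i,\gamma_{i'})|\le\exp(-V+O(B^2))$. The product of the degree and the height of $G(\gamma_i,\gamma_{i'})$ is
$$\ll B^2|Z|^2+B|Z|h(Z)\lesssim B|Z|H_0 .$$
By (L) and (14), this number is zero. Hence
$$[\mathbb Q(\gamma_i,\gamma_{i'}):\mathbb Q(\gamma_i)]\ll B\qquad\text{for all }i,i'\in I_\theta.$$

For a progression, the field $\mathbb Q(\gamma_i,\gamma_{i'},\gamma_{i''})$ therefore has degree $O(B^2)$ over each of $\mathbb Q(\gamma_i)$, $\mathbb Q(\gamma_{i'})$ and $\mathbb Q(\gamma_{i''})$. So the product of the degree and the height of $\gamma_i\gamma_{i''}\gamma_{i'}^{-2}-1$ is
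$$\ll B^2(h(Z)+|Z|)\lesssim B^2H_0.$$
By (L), (13) and (14), this number is zero. The claim is proved.

### Step 4. Conclusion

Let $A=\{\gamma_i:i\in I_\theta\}$, so that $B^m\ll|A|\le B^m$. By (V), there are $\gg B^{2m}$ progressions. By the claim, there are then $\gg|A|^2$ pairs $(x,x'')\in A^2$ whose product lies in $\{x'^2:x'\in A\}$. By the Cauchy–Schwarz inequality, the equation $x_1x_2=x_3x_4$ has $\gg|A|^3$ solutions in $A$.

By (F), there is $I'\subseteq I_\theta$ with $|I'|\gg B^m$ such that the $\gamma_i$ with $i\in I'$ generate a group of rank $O(1)$. By (10) they form a family. This contradicts Proposition 8(b). ∎
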